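# Small resolutions of quiver moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a moduli space of semistable representations of an arbitrary quiver, containing a stable point. We show that the relative minimal models of $M$ contract no divisor and are again quiver moduli spaces. They are smooth exactly when the dimension vector is primitive, or is twice a vector on which the Euler form takes the value $-1$. We then compute the dimensions of their fibers and obtain a necessary and sufficient numerical condition for $M$ to have a small resolution in the sense of intersection cohomology.

## Introduction

Moduli spaces of quiver representations, constructed by A. King [Ki], include determinantal varieties, varieties of matrix invariants and configuration spaces of linear subspaces. Their local structure was determined by L. Le Bruyn and C. Procesi [LP] and by J. Adriaenssens and L. Le Bruyn [AL]. R. Bocklandt [Bo] classified the smooth affine ones. For the singular ones, one would like to have an $IH$-small resolution (definition 4.1), since its cohomology is the intersection cohomology of the moduli space.

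M. Reineke [R2] constructed such a resolution under two hypotheses: the dimension vector is primitive, and the Euler form is symmetric on the kernel of the stability. A symmetry hypothesis of the same kind is used by S. Meinhardt and M. Reineke [MR] to compute the intersection cohomology. It is not necessary for the existence of an $IH$-small resolution, as rectangular determinantal varieties show, and it cannot simply be dropped (example 4.7). In this article we remove both hypotheses and determine which moduli spaces have an $IH$-small resolution.

By a theorem of B. Totaro [To], resting on work of J. Wiśniewski [Wi], an $IH$-small resolution is a relative minimal model. One may therefore describe the relative minimal models first and test them afterwards. This technique is used by N. Perrin [Pe] for minuscule Schubert varieties.

Let $Q$ be a finite quiver, with loops and oriented cycles allowed. Let $\langle\ ,\ \rangle$ be its Euler form and put $\{x,y\}=\langle y,x\rangle-\langle x,y\rangle$. Let $d$ be the dimension vector of a $\theta$-stable representation and $M=M^\theta(d)$ the moduli space. We put $\kappa(e)=\{e,d\}$. All resolutions are assumed to be projective. Our first result describes the relative Mori theory of $M$.

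**Theorem 0.1.** — *(i) Every $\mathbb Q$-factorialisation of $M$ is isomorphic to $M^\lambda(d)$ for a generic weight $\lambda$.*

*(ii) Every relative minimal model of $M$ is a $\mathbb Q$-factorialisation.*

*(iii) If $\eta$ is a generic weight refining $(\theta,\kappa)$ (definition 1.2), then $M^\eta(d)\to M$ is a relative minimal model.*

The weight $\kappa$ is the opposite of A. Schofield's stability [Sc], which produces Fano varieties [FRS]. Let us call $d$ *almost primitive* if it is primitive or if $d=2d_0$ with $\langle d_0,d_0\rangle=-1$.

**Theorem 0.2.** — *The following conditions are equivalent:*

*(i) $M$ has a resolution with no exceptional divisor;*

*(ii) all $\mathbb Q$-factorialisations of $M$ are smooth;*

*(iii) $d$ is almost primitive.*

*The variety $M$ has a crepant resolution if and only if these conditions hold and $K_M$ is $\mathbb Q$-Cartier.*

A similar exceptional case occurs for symplectic resolutions, in the work of D. Kaledin, M. Lehn and C. Sorger [KLS] and of G. Bellamy and T. Schedler [BS].

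A smooth relative minimal model need not be $IH$-small. To decide when it is, we attach to $M$ a finite set of combinatorial data, the admissible level structures (definition 4.3). Each of them has two explicit integer invariants $A$ and $\rho$.

**Theorem 0.3.** — *The variety $M$ has an $IH$-small resolution if and only if $d$ is almost primitive and $A(n)\le\rho(n)$ for every admissible level structure $n$. In that case its $IH$-small resolutions are exactly its relative minimal models.*

In general, admissibility is tested by the usual recursions for stable dimension vectors. Proposition 4.6 makes it explicit for toric moduli spaces and for quivers with a loop at each vertex. The inequalities are automatic in the following situation, in which $\Lambda_\theta$ is the lattice generated by the vectors $0\le e\le d$ with $\theta(e)=0$.

**Theorem 0.4.** — *Assume that $\{x,y\}=r(x)c(y)-c(x)r(y)$ on $\Lambda_\theta$, where $r,c$ are linear forms with $r(d)>0$ and $r(e)\ge0$ for $0\le e\le d$. Then $M$ has an $IH$-small resolution if and only if $d$ is almost primitive.*

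The case where $c=0$ and $d$ is primitive recovers the existence theorem of [R2]. The hypothesis holds whenever $\Lambda_\theta$ has rank at most two, with $r$ the total dimension. This covers all quivers with two vertices and all weights which are general on a wall. It also holds for any quiver which becomes symmetric after one vertex is removed, with $r$ the dimension at that vertex.

The article is organised as follows. Paragraph 1 fixes notations and recalls the local structure of $M$. In paragraph 2 we study the moduli spaces for generic weights. Paragraph 3 contains the proofs of theorems 0.1 and 0.2. In paragraph 4 we compute the dimensions of the fibers and prove theorems 0.3 and 0.4.

## 1. Notations

We work over $\mathbb C$. Let $I$ be the set of vertices of $Q$. For $x,y\in\mathbb Z^I$ put
$$x\cdot y=\sum_v x_vy_v,\qquad a(x,y)=\sum_{\alpha:u\to v}x_uy_v .$$
Then $\langle x,y\rangle=x\cdot y-a(x,y)$ and $\{x,y\}=a(x,y)-a(y,x)$. We may assume that $d_v>0$ for all $v$.

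Let $R$ be the vector space of representations of dimension $d$, acted on by $G=\big(\prod_v GL_{d_v}\big)/\mathbb G_m$. A *weight* is an integral linear form $\lambda$ with $\lambda(d)=0$. We identify it with the character $\prod_v\det(g_v)^{\lambda_v}$ of $G$, and write $SI_\lambda$ for the space of semi-invariant polynomials of this weight.

A representation is $\lambda$-semistable (resp. $\lambda$-stable) if $\lambda$ vanishes on its dimension vector and is $\ge0$ (resp. $>0$) on those of its nonzero proper subrepresentations. A dimension vector is $\lambda$-stable if some representation of that dimension is. By [Ki],
$$M^\lambda(d)=\operatorname{Proj}\bigoplus_{n\ge0}SI_{n\lambda}$$
is the good quotient of the semistable locus. It is normal and projective over the affine variety $M^0(d)$, and its points are the direct sums of stable representations. The stable locus of $R$ is a principal $G$-bundle over a smooth open subset of dimension $1-\langle d,d\rangle$.

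The representations with a subrepresentation of dimension $e$ form a closed subset of $R$ of codimension at least $-\langle e,d-e\rangle$. This subset is all of $R$ if and only if $\operatorname{Ext}^1(V',V'')=0$ for some $V',V''$ of dimensions $e$ and $d-e$ ([Sc], theorem 3.3).

**Lemma 1.1.** — *If $d=kd_0$ is $\lambda$-stable with $k\ge2$, then $d_0$ is $\lambda$-stable and $\langle d_0,d_0\rangle<0$.*

*Proof.* — Suppose that all representations of dimension $d_0$ have a subrepresentation of dimension $e\ne0,d_0$. Taking $k$-fold direct sums in the criterion above, we see that all representations of dimension $d$ have one of dimension $ke$. Hence $\lambda(e)>0$, and a general representation of dimension $d_0$ is stable.

The direct sums of $k$ such representations are not stable. Therefore $k(1-\langle d_0,d_0\rangle)<1-k^2\langle d_0,d_0\rangle$, which gives the inequality. $\square$

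**Definition 1.2.** — (i) A weight $\eta$ is *generic* if $\eta(e)\neq0$ for every $0\le e\le d$ not proportional to $d$.

(ii) It *refines* $(\theta,\lambda)$ if $\eta(e)>0$ for every $0\le e\le d$ such that either $\theta(e)>0$, or $\theta(e)=0$ and $\lambda(e)>0$.

Generic refinements exist: take $N^2\theta+N\lambda+\eta_0$ with $\eta_0$ generic and $N$ large. Replacing $e$ by $d-e$ gives the same implications for negative values. So $\theta$-stable representations are $\eta$-stable and $\eta$-semistable ones are $\theta$-semistable. This yields a projective birational morphism $\pi:M^\eta(d)\to M$.

Let $x=\bigoplus_{i=1}^sS_i^{m_i}$ be a point of $M$, with the $S_i$ stable, pairwise non isomorphic, of dimensions $e_i$. Its *type* is $\tau=(e_i,m_i)_{1\le i\le s}$. The type is *nontrivial* if $|m|=\sum m_i\ge2$. The *local quiver* $Q_\tau$ has vertices $1,\dots,s$ and
$$a_{ij}=\delta_{ij}-\langle e_i,e_j\rangle$$
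arrows from $i$ to $j$. We write $a_\tau$ for its form $a$. The map $n\mapsto\sum n_ie_i$ preserves the Euler forms, and we use it to pull back weights to $Q_\tau$. The points of type $\tau$ form a locally closed subset of dimension $\sum a_{ii}$, hence of codimension
$$c_\tau=1-m\cdot m+a_\tau(m,m)-\sum_ia_{ii}.\tag{1}$$

Luna's slice theorem gives the following (see [LP], [AL] and [R2]).

**Fact 1.3.** — *Étale locally at $x$ and at $0$, the morphism $\pi$ is isomorphic to $M^\eta(Q_\tau,m)\to M^0(Q_\tau,m)$. Stable points correspond to stable points, in the source and in the target.*

Finally, every prime divisor $E$ of $M^\lambda(d)$ is dominated by a $G$-invariant prime divisor of the semistable locus. Indeed the quotient map is surjective and $E$ is Cartier at its generic point. Every $G$-invariant prime divisor of $R$ is defined by an irreducible semi-invariant.

## 2. Generic weights

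In this paragraph $\eta$ is generic, $d$ is $\eta$-stable and $Y=M^\eta(d)$. Write $d=kd_0$ with $d_0$ primitive and put $g=1-\langle d_0,d_0\rangle$. By lemma 1.1, we have $g\ge2$ if $k\ge2$. So $d$ fails to be almost primitive exactly when $k\geq 2$ and $(k-1)(g-1)\ge2$.

### 2.1. Divisors

The stable summands of a point of $Y$ have dimensions $e_i$ proportional to $d$. A weight $\lambda$ restricts on the stabiliser of the corresponding closed orbit to $\prod_i\det^{\lambda(e_i)}$, which is trivial. By Kempf's descent lemma ([DN], theorem 2.3), $\lambda$ defines a line bundle $L_\lambda$ on $Y$ whose local sections are the semi-invariant functions of weight $\lambda$.

**Proposition 2.1.** — *The variety $Y$ is locally factorial and its canonical sheaf is $L_\kappa$.*

*Proof.* — For the first assertion we argue as in [DN]. Let $E$ be a prime divisor of $Y$, and $f$ an irreducible semi-invariant whose zero locus dominates $E$. In a local trivialisation of the corresponding line bundle, $f$ becomes an invariant function. It generates a prime ideal upstairs, hence a prime ideal in the ring of invariants. It is therefore a local equation of $E$.

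The constant volume form $\Omega$ of $R$ has weight $e\mapsto a(d,e)-a(e,d)=-\kappa(e)$. Contracting it with a basis of $\operatorname{Lie}G$ identifies the canonical sheaf with $L_\kappa$ on the stable locus. This is all of $Y$ if $k=1$.

For $k\ge2$, the strictly semistable representations have codimension at least
$$\min_{0<j<k}j(k-j)(g-1)=(k-1)(g-1).$$
So their image contains no divisor unless $k=g=2$. In that case the general point of the image is $S_1\oplus S_2$ with $S_1\not\simeq S_2$. The slice there is $\mathbb A^4\times\mathbb A^2$, with $\mathbb G_m$ acting with weights $\pm1$ on the last two coordinates $u,v$. The contraction of $du\wedge dv$ with $u\partial_u-v\partial_v$ is $d(uv)$, so the identification extends across this divisor. $\square$

### 2.2. Singularities

**Proposition 2.2.** — *The variety $Y$ is smooth if and only if $d$ is almost primitive. In all cases it has terminal singularities.*

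*Proof.* — If $k=1$, all points are stable. If $k=g=2$, the local model at $S_1\oplus S_2$ is $\mathbb A^5$ by the description above. At $S^2$ it is the quotient of the space of pairs of $2\times2$ matrices by conjugation, which is also $\mathbb A^5$.

Assume from now on that $d$ is not almost primitive. By lemma 1.1, $Y$ contains a sum of $k$ pairwise non isomorphic stable representations of dimension $d_0$. The local quiver has $g-1$ arrows from each vertex to each other vertex, and $m=(1,\dots,1)$. Its ring of invariants is minimally generated by the monomials of the oriented cycles without repeated vertex.

If $g\ge3$, the cycles of length two satisfy a relation $(u_1v_1)(u_2v_2)=(u_1v_2)(u_2v_1)$. If $k\ge3$, the product of two opposite triangles is a product of three cycles of length two. So $Y$ is singular.

Terminality may be checked on the local models. We thus replace $R$ and $G$ by those of a local quiver and put $X=R/\!\!/G$. The local quiver is symmetric, so $\Omega$ is invariant. For $0<n<m$ we have $-\langle n,m-n\rangle\ge(k-1)(g-1)\ge2$. So the non simple representations have codimension at least two in $R$, and so does their image in $X$. Contraction of $\Omega$ therefore gives a generator $\omega$ of the canonical sheaf of $X$.

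Let $E$ be an exceptional prime divisor of a resolution $\widetilde X\to X$. Let $\mathcal O$ be the strict henselisation of its local ring and $K$ the fraction field of $\mathcal O$. The Brauer group of $K$ is trivial ([Se], chapter XII), so all $G$-torsors over $K$ are trivial. The natural $K$-point of $X$ thus comes from an absolutely simple representation $V$ over $K$, in which the traces of all oriented cycles lie in $\mathcal O$.

The $\mathcal O$-algebra generated by the vertices and the arrows spans $\operatorname{End}_K(V)$, by Burnside's theorem. The trace form is integral on it, so it is a finite $\mathcal O$-module and preserves a lattice in $V$. Hence $\operatorname{Spec}\mathcal O\to X$ lifts to $R$. This lift comes from a morphism $\varphi:N\to R$, where $N$ is an étale neighbourhood of the generic point of $E$. Let $E_N$ be the preimage of $E$ in $N$.

Consider $\Phi:G\times N\to R$ given by $(\gamma,z)\mapsto\gamma\varphi(z)$. We have $\Phi^*\Omega=d\gamma\wedge\omega$, with $d\gamma$ an invariant volume form on $G$. Hence $\operatorname{ord}_E\omega\ge0$. If equality holds, $\Phi$ is étale at a general point of $G\times E_N$, so the image of $G\times E_N$ contains a dense subset of an invariant divisor of $R$. This divisor meets the simple locus, so its image in $X$ is a divisor. This is impossible because $E$ is exceptional. Hence $\operatorname{ord}_E\omega>0$. $\square$

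## 3. Relative Mori theory of quiver moduli spaces

Let $Y\to M$ be projective and birational, with $Y$ normal and $\mathbb Q$-factorial. It is a *$\mathbb Q$-factorialisation* if it has no exceptional divisor. It is a *relative minimal model* if $Y$ is terminal and $K_Y$ is nef over $M$.

### 3.1. The $\mathbb Q$-factorialisations

We follow the dictionary of Y. Hu and S. Keel [HK] between birational models and variation of quotients. Some care is needed because the non stable locus of $R$ may contain divisors.

**Proposition 3.1.** — *Every $\mathbb Q$-factorialisation $Y$ of $M$ is isomorphic to $M^\lambda(d)$, with $\lambda$ generic and $d$ $\lambda$-stable.*

*Proof.* — The varieties $Y$ and $M$ have the same prime divisors. For each such divisor $E$, choose an irreducible semi-invariant $f_E$ whose zero locus dominates $E$. The valuation defined by $f_E$ restricts to $c_E\operatorname{ord}_E$ on $\mathbb C(M)=\mathbb C(R)^G$, for some $c_E\ge1$.

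The remaining invariant prime divisors of $R$ avoid the $\theta$-stable locus, so they are finite in number. Let $f_1,\dots,f_p$ be their equations and $\sigma_1,\dots,\sigma_p$ their weights.

For a divisor $H=\sum h_EE$, put $f_H=\prod f_E^{c_Eh_E}$ and let $\lambda_H$ be its weight. A function $\phi\in\mathbb C(M)$ lies in $H^0(Y,nH)$ if and only if $\phi f_H^n$ has no pole outside $\{f_1\cdots f_p=0\}$.

Take $H$ Cartier and ample. Its section ring is finitely generated. Its part of degree zero is integral over $\mathbb C[R]^G$, so consists of polynomials on $R$. If the integers $t_j$ are large enough and $f=f_H\prod f_j^{t_j}$, the map $\phi\mapsto\phi f^n$ therefore sends $H^0(Y,nH)$ into $SI_{n\lambda}$ for all $n$, where
$$\lambda=\lambda_H+\sum_jt_j\sigma_j .$$
It is onto, by the description of the sections given above. Thus $Y\simeq M^\lambda(d)$.

It remains to make $\lambda$ generic. The action of $G$ is generically free, so every weight is the weight of a rational semi-invariant. Hence the $\lambda_H$ and the $\sigma_j$ span the space of weights, when $H$ runs over all divisors. As $Y$ is $\mathbb Q$-factorial, we may choose an ample $H$ such that $\lambda_H$ avoids those hyperplanes of definition 1.2 (i) which contain all the $\sigma_j$. The other hyperplanes are then avoided by a suitable choice of large $t_j$.

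A general representation is $\lambda$-semistable. Being $\theta$-stable, it has no nonzero proper subrepresentation of dimension proportional to $d$. So it is $\lambda$-stable. $\square$

**Lemma 3.2.** — *If $\eta$ is generic and refines $(\theta,\lambda)$, then $L_\lambda$ is nef on $M^\eta(d)$ over $M$.*

*Proof.* — Fix $N$ large. For all $n\ge0$, the weight $\eta+n(N\theta+\lambda)$ has the same sign as $\eta$ on every $0\le e\le d$. It defines the same quotient, so its line bundle is ample. Letting $n$ grow, we see that $L_{N\theta+\lambda}$ is nef. A power of $L_\theta$ comes from $M$, and the lemma follows. $\square$

**Lemma 3.3.** — *There is a generic refinement $\eta$ such that $M^\eta(d)\to M$ has no exceptional divisor.*

*Proof.* — Consider the invariant prime divisors of the $\theta$-semistable locus whose image in $M$ has codimension at least two. They avoid the stable locus, so they are finite in number. Let $f$ be the product of their equations, $\sigma$ its weight, and $\eta$ a generic weight refining $(\theta,\sigma)$.

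The section $f$ of $L_\sigma$ vanishes on an effective divisor $Z$, whose support is the union of the exceptional divisors of $M^\eta(d)\to M$. By lemma 3.2, $Z$ is nef over $M$. The negativity lemma ([KM], lemma 3.39) gives $Z=0$. $\square$

### 3.2. The relative minimal models

We shall use the following consequence of the negativity lemma. Let $Y$ be a relative minimal model and let $Y'$ be terminal, projective and birational over $M$. Let $q:W\to Y$ and $q':W\to Y'$ be a common resolution. Then
$$q'^*K_{Y'}-q^*K_Y\ge0.\tag{2}$$
Indeed, the opposite of this divisor is $q'$-nef, and its direct image under $q'$ is that of the effective divisor $K_W-q^*K_Y$. If $Y'$ is also a relative minimal model, (2) is an equality.

*Proof of theorem 0.1.* — Part (i) is proposition 3.1. Part (iii) follows from propositions 2.1 and 2.2 and lemma 3.2.

For (ii), let $Y$ be a relative minimal model and $Y'$ the variety of lemma 3.3, which is terminal by proposition 2.2. A divisor of $Y$ exceptional over $M$ is exceptional over $Y'$, so its discrepancy with respect to $Y'$ is positive. By (2) it is at most its discrepancy with respect to $Y$, which is zero. So there is no such divisor. $\square$

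*Proof of theorem 0.2.* — A resolution with no exceptional divisor is a $\mathbb Q$-factorialisation, and $\mathbb Q$-factorialisations exist by lemma 3.3. The equivalences therefore follow from propositions 3.1 and 2.2.

If $K_M$ is $\mathbb Q$-Cartier, the morphism of lemma 3.3 is crepant, so $M$ is terminal. A resolution is then crepant if and only if it has no exceptional divisor. $\square$

**Corollary 3.4.** — *If $d$ is almost primitive, then $M$ is smooth if and only if it is $\mathbb Q$-factorial.*

## 4. $IH$-small resolutions

**Definition 4.1.** — A resolution $\pi:Y\to M$ is *$IH$-small* if, for every $j>0$, the set of points whose fiber has dimension at least $j$ has codimension greater than $2j$.

From now on we fix a generic weight $\eta$ refining $(\theta,\kappa)$ and write $\pi:Y=M^\eta(d)\to M$.

### 4.1. Reduction to one model

**Proposition 4.2.** — *The variety $M$ has an $IH$-small resolution if and only if $d$ is almost primitive and $\pi$ is $IH$-small. In that case the $IH$-small resolutions are the relative minimal models.*

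*Proof.* — An $IH$-small resolution is a relative minimal model ([To], section 8). If one exists, $d$ is almost primitive by theorem 0.2.

Assume that $d$ is almost primitive and let $Y'$ be any relative minimal model. Both $Y$ and $Y'$ are smooth, and (2) gives $K_{W/Y}=K_{W/Y'}$. Apply the change of variables formula of motivic integration ([DL], lemma 3.3) to the arcs of $W$ whose origin lies above a point $x\in M$. It shows that the fibers $Y_x$ and $Y'_x$ have the same Hodge–Deligne polynomial, hence the same dimension. So $Y'$ is $IH$-small if and only if $Y$ is. $\square$

### 4.2. Fibers

**Definition 4.3.** — Let $\tau$ be a nontrivial type.

(i) A *level structure* of type $\tau$ is a sequence $n=(n_1,\dots,n_h)$ of nonzero vectors of $\mathbb N^s$ with sum $m$.

(ii) Consider the quiver with vertices $(i,k)$, for $1\le i\le s$ and $1\le k\le h$, and with $a_{ij}$ arrows from $(i,k)$ to $(j,k+1)$. Give the vertex $(i,k)$ the weight $\eta(e_i)$. We call $n$ *admissible* if it is a stable dimension vector for this quiver and this weight.

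(iii) We put
$$A(n)=\sum_{k<l}\{n_k,n_l\},\qquad \rho(n)=\sum_k\big(a_\tau(n_k,n_k)+n_k\cdot n_k\big)-\sum_ia_{ii}-2,$$
$$w(n)=1+\sum_{k<l}a_\tau(n_k,n_l)-\sum_{k\le l}n_k\cdot n_l .$$

There are finitely many level structures. The types are the decompositions $d=\sum m_ie_i$ into $\theta$-stable vectors in which the $e_i$ with $\langle e_i,e_i\rangle=1$ are pairwise distinct. Stable dimension vectors are determined by the Euler form and the weight, through the recursions of [Sc], or of [R1] and [AL]. So the admissible level structures can be listed from $(Q,d,\theta)$ and $\eta$.

Expanding (1), we find
$$c_\tau-2w(n)=\rho(n)+1-A(n).\tag{3}$$
Since every vertex of $Q_\tau$ occurs in some level, we also have
$$\rho(n)\ge|m|-2\ge0.\tag{4}$$

By fact 1.3, the fibers of $\pi$ above the points of type $\tau$ all have the same dimension $f_\tau$.

**Proposition 4.4.** — *Assume that $d$ is almost primitive. Then $w(n)\le f_\tau$ for every admissible $n$ of type $\tau$. If $f_\tau\ge2$, equality holds for some admissible $n$.*

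*Proof.* — The group $\mathbb G_m$ acts on $M^\eta(Q_\tau,m)$ by scaling all arrows. The invariants of positive degree have positive weights, and the fiber $F$ above $0$ is projective. So $F$ is the set of points which have a limit when $t\to\infty$.

We first recall the description of the stable fixed points (see also [We]). Call a representation *graded* if $V=\bigoplus_kV_k$, compatibly with the vertices, with all arrows mapping $V_k$ to $V_{k+1}$. Such a representation is isomorphic to its rescalings. Conversely, let $V$ be stable and fixed. The pairs formed by $t\in\mathbb G_m$ and an isomorphism $V\simeq tV$ form an extension of $\mathbb G_m$ by the scalars. A splitting gives a grading, whose nonzero levels are consecutive since $V$ is indecomposable.

The subrepresentations of given dimension of a graded representation form a projective variety with an action of $\mathbb G_m$. If it is not empty, it has a fixed point, which is a graded subrepresentation. Stability may thus be tested on graded subrepresentations. Hence the level structures of the stable fixed points are exactly the admissible ones.

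The tangent space at such a point is the cokernel of the map
$$\bigoplus_i\operatorname{End}(V(i))\longrightarrow\bigoplus_{\alpha:i\to j}\operatorname{Hom}(V(i),V(j)),$$
whose kernel consists of the scalars. Its part of weight $-p$ comes from the maps $V_k\to V_{k+1+p}$ in the target and $V_k\to V_{k+p}$ in the source. The sum of the parts with $p\ge0$ therefore has dimension $w(n)$.

By the theorem of Białynicki-Birula [BB], applied to the smooth stable locus, the points whose limit lies in the fixed component of $V$ form a variety of dimension $w(n)$. It is contained in $F$, so $w(n)\le f_\tau$.

Let $C$ be an irreducible component of $F$. It is complete and preserved by $\mathbb G_m$. If all its points are stable, it is covered by finitely many of the varieties just described, so $\dim C\le\max w(n)$. This is always the case if $d$ is primitive. The next lemma deals with the remaining case. $\square$

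**Lemma 4.5.** — *If $d=2d_0$ with $\langle d_0,d_0\rangle=-1$, every component of dimension at least two of a fiber of $\pi$ consists of stable points.*

*Proof.* — The vector $d_0$ is $\theta$-stable by lemma 1.1, and $\{\ ,d_0\}=\kappa/2$. So theorem 0.1 applies to $M^\eta(d_0)\to M^\theta(d_0)$. This is a projective birational morphism of normal surfaces with no exceptional divisor, hence an isomorphism.

The strictly semistable locus $D$ of $Y$ is the image of $M^\eta(d_0)^2$ under direct sum. It is a divisor in the smooth fivefold $Y$. Since the direct sum map $M^\theta(d_0)^2\to M$ has finite fibers, $D$ meets each fiber of $\pi$ in a finite set. As $D$ is Cartier, it is disjoint from the components of dimension at least two. $\square$

### 4.3. The criterion

*Proof of theorem 0.3.* — By proposition 4.2, we may assume that $d$ is almost primitive, and we have to decide whether $\pi$ is $IH$-small. This means that $2f_\tau<c_\tau$ for all nontrivial types.

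If it is, then $2w(n)<c_\tau$ for all admissible $n$, by proposition 4.4. By (3), this reads $A(n)\le\rho(n)$.

Conversely, assume these inequalities. If $f_\tau\ge2$, proposition 4.4 and (3) give $2f_\tau<c_\tau$. If $f_\tau=1$, then $c_\tau\ge3$ because $\pi$ has no exceptional divisor. If $f_\tau=0$, it is enough to note that $c_\tau\geq1$. $\square$

In particular, the validity of the criterion does not depend on the choice of $\eta$.

*Proof of theorem 0.4.* — Subtracting a multiple of $r$ from $c$, we may assume that $c(d)=0$. Then $\kappa=-r(d)\,c$ on $\Lambda_\theta$.

Let $n$ be admissible and put $y_k=c(n_k+\dots+n_h)$, so that $y_1=y_{h+1}=0$. For $2\le k\le h$, the vector $n_k+\dots+n_h$ is the dimension of a nonzero proper subrepresentation of an $\eta$-stable representation. So $\eta$ is positive on it. As $\eta$ refines $(\theta,\kappa)$, the value of $\kappa$ on it is non negative, that is, $y_k\le0$. Now
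$$A(n)=\sum_{k<l}\big(r(n_k)c(n_l)-c(n_k)r(n_l)\big)=\sum_kr(n_k)(y_k+y_{k+1})\le0 .$$
We conclude by (4) and theorem 0.3. $\square$

### 4.4. Explicit forms of the criterion

Let $(e_1,\dots,e_s)$, with $s\ge2$, be a sequence of $\theta$-stable vectors with sum $d$. A subset $J\subset[1,s]$ is *closed* if the conditions $i\in J$, $i<j$ and $\langle e_i,e_j\rangle<0$ imply $j\in J$. The sequence is *positive* if $\sum_{j\in J}\eta(e_j)>0$ for every closed $J\neq\emptyset,[1,s]$.

**Proposition 4.6.** — *Assume that $d$ is almost primitive, and that either $Q$ has a loop at each vertex or $d=(1,\dots,1)$.*

*(i) The variety $M$ has an $IH$-small resolution if and only if every positive sequence satisfies*
$$\sum_{i<j}\{e_i,e_j\}\le s-2.\tag{5}$$

*(ii) If moreover $d$ is primitive and $\kappa$ vanishes on $\Lambda_\theta$, this happens if and only if every sequence satisfies (5).*

*Proof.* — Under either hypothesis, every sequence is realised by pairwise non isomorphic stable representations. It defines a type $\tau$ with $m=(1,\dots,1)$. Let $b_+$ be the number of *forward* arrows $i\to j$, $i<j$, of $Q_\tau$, and $b_-$ the number of arrows with $i>j$. The left side of (5) is $b_+-b_-$, and $c_\tau=b_++b_--s+1$.

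(i) Consider the representations of $Q_\tau$ whose nonzero arrows are exactly the forward ones. Their subrepresentations correspond to the closed subsets. If the sequence is positive they are stable, and they give a subvariety of dimension $b_+-s+1$ of the fiber. So $2f_\tau<c_\tau$ implies (5).

Conversely, let $n$ be an admissible level structure of any type, and $V$ a stable graded representation with these levels. Choose a basis of $V$ compatible with the vertices and the levels, and order it by increasing level. The vectors $e_i$ attached to the basis elements form a sequence of length $|m|$. Reversing the order inside some levels if necessary, we may assume that the left side of (5) is at least $A(n)$. By (4), it remains to see that this sequence is positive.

All arrows of $V$ map each basis vector into the span of the later ones. At each vertex $i$ with $m_i\ge2$ we have $a_{ii}\ge1$. Add to one loop at this vertex a general diagonal matrix. The representation remains stable, because stability is an open condition. A unitriangular change of basis makes this loop diagonal and preserves the triangular shape of the other arrows. There are $a_{ii}-1=-\langle e_i,e_i\rangle$ other loops at $i$. So every closed subset now spans a subrepresentation, and the sequence is positive.

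(ii) Assume that $\pi$ is $IH$-small and take any sequence. We may reorder it so that $b_+$ is maximal. The quiver $Q_\tau$ has a simple representation of dimension $m$, so it is strongly connected.

The forward arrows form a connected graph. Otherwise, let $B$ be a connected component. There is an arrow from $B$ to its complement, and moving $B$ in front of its complement would increase $b_+$.

The representations considered in (i) are therefore stable for the weight $x\mapsto\sum(x_j-x_i)$, the sum running over the forward arrows $i\to j$. They remain stable for a generic perturbation $\eta'$ of a large multiple of this weight. As $\kappa$ vanishes for $(Q_\tau,m)$, both $M^{\eta}(Q_\tau,m)$ and $M^{\eta'}(Q_\tau,m)$ are smooth relative minimal models of $M^0(Q_\tau,m)$. By the proof of proposition 4.2, their fibers have the same dimension. Thus $f_\tau\ge b_+-s+1$, and (5) follows. The converse is contained in (i). $\square$

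**Example 4.7.** — Let $Q$ have three vertices, with $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $3\to1$, where $c\ge a,b\ge1$. Take $d=(1,1,1)$ and $\theta=0$. Then $M$ is the affine cone over the Segre variety $\mathbb P^{a-1}\times\mathbb P^{b-1}\times\mathbb P^{c-1}$.

The only nontrivial type is given by the three coordinate vectors $\varepsilon_i$. We have $\kappa(\varepsilon_3)=c-b\geq0$ and $\kappa(\varepsilon_2+\varepsilon_3)=c-a\geq0$, so we may take $\eta$ positive on these two vectors. The only positive sequence is then $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$, and (5) reads
$$a+b\le c+1 .$$
For $a=b=c=2$, all relative minimal models of $M$ are smooth and contract no divisor, but none of them is $IH$-small.
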